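# A short proof of the maximum entropy Gaussian approximation for volumes and integer points of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Hartigan proved that, under a roundness condition, Gaussian formulas approximate the volume of a polytope, the number of its integer points and the number of its 0-1 points. We deduce all three theorems from one elementary lemma, which compares a characteristic function with its Gaussian counterpart by a single pointwise inequality. The resulting hypotheses are weaker than the original ones, and the constants are explicit. As a complement, we find the optimal order of the error for volumes.

## 1. Introduction

This paper concerns the Gaussian formulas of Barvinok and Hartigan [BH10] for volumes and numbers of integer points of polytopes. Their method has two steps. First, the maximum entropy principle [Ja57] expresses the desired quantity as the integral of a characteristic function $F$. Then $\int F$ is compared with a Gaussian integral $\int e^{-q}$.

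Nearly all the work lies in the second step. In [BH10] the domain is cut into an outer, a middle and an inner region, each with its own estimate. An exceptional set is then removed from the inner region by Gaussian tail bounds. This is done for each of the three problems.

Later work of Benson-Putnins [BP14] on multi-index transportation polytopes also uses three regions. Katsevich's saddlepoint theorem in growing dimension [Ka25] treats a central ball and a tail separately, and assumes a bound on the characteristic function in the tail. Barvinok and Rudelson [BR21] bound $\int|F|$ globally by the Brascamp–Lieb inequality, on the way to estimating volumes within a factor exponential in the codimension.

We keep the first step and replace the second by one lemma. For volumes, the domain is not cut at all. For counting, one cut remains, and it defines the additive error term in the statement. The proof uses only calculus and Fourier inversion, and no result of [BH10] is assumed.

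### (1.1) Definitions and notation

Let $A$ be a $d\times n$ matrix of rank $d<n$ with columns $a_1,\dots,a_n$, and let $b\in\mathbb R^d$. We write $x=(\xi_1,\dots,\xi_n)$ for points of $\mathbb R^n$ and $t=(\tau_1,\dots,\tau_d)$ for points of $\mathbb R^d$. The Euclidean norm is $\|\cdot\|$.

The polyhedron $P=\{x: Ax=b,\ x\ge0\}$ is assumed to be bounded and to contain a point with positive coordinates. Its $(n-d)$-dimensional Euclidean volume is $\operatorname{vol}P$. When counting 0-1 points, we take instead $P=\{x: Ax=b,\ 0\le x\le 1\}$ and assume that it meets the open cube. In both counting problems $A$ and $b$ are integer.

Each problem comes with a strictly concave function, whose maximum point on $P$ we denote by $z=(\zeta_1,\dots,\zeta_n)$, and with numbers $\sigma_j>0$. We let $B$ be the matrix with columns $\sigma_ja_j$ and put
$$q(t)=\frac12\sum_{j=1}^n\sigma_j^2\langle a_j,t\rangle^2,\qquad\text{so that}\qquad\int_{\mathbb R^d}e^{-q(t)}\,dt=\frac{(2\pi)^{d/2}}{(\det BB^T)^{1/2}}.\tag{1.1.1}$$

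### (1.2) The approach

We show that both $|F|$ and $e^{-q}$ lie below
$$H=(1+2\delta q)^{-1/(2\delta)},$$
where $\delta$ is small. A bound of this shape occurs in [BH10, Section 6.4], but only for the outer region. Our observation is that $H$ has almost the same integral as $e^{-q}$, so it can be used everywhere. Writing $F=e^{-q+w}$, we get
$$|F-e^{-q}|\ \le\ (H-e^{-q})+|w|\,e^{-q}.$$
The remainder $w$ is now integrated against the Gaussian itself. It only has to be small on average, so no exceptional set is needed.

## 2. Main results

The three theorems are numbered as in the July 2009 arXiv version of [BH10], to which all our references point. Throughout, $0<\epsilon\le1/2$.

### (2.1) Gaussian approximation for volume

Let $z$ maximize $f(x)=n+\sum_j\ln\xi_j$ on $P$, let $\sigma_j=\zeta_j$, and let
$$V=\frac{e^{f(z)}}{(2\pi)^{d/2}}\left(\frac{\det AA^T}{\det BB^T}\right)^{1/2}.$$

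**(2.2) Theorem.** *Suppose that $q(t)\ge\lambda\|t\|^2$ for all $t$ and that $\zeta_j\|a_j\|\le\theta$ for all $j$. If $\lambda\ge2\theta^2d^2\epsilon^{-2}$, then*
$$\left|\frac{\operatorname{vol}P}{V}-1\right|\le\epsilon.$$

We prove Theorem 2.2 in Section 5.

### (2.3) Gaussian approximation for the number of integer points

Let $z$ maximize $g(x)=\sum_j\bigl((\xi_j+1)\ln(\xi_j+1)-\xi_j\ln\xi_j\bigr)$ on $P$, and let $\sigma_j^2=\zeta_j+\zeta_j^2$.

Counting requires an arithmetic condition. For $k=1,\dots,d$, let $Y_k\subset\mathbb Z^n$ be a non-empty finite set of solutions of $Ay=e_k$, where $e_k$ is the $k$-th standard basis vector. Let $\rho>0$ be such that
$$\frac1{|Y_k|}\sum_{y\in Y_k}\langle y,x\rangle^2\le\rho\|x\|^2\quad\text{for all }x\in\mathbb R^n\text{ and all }k.\tag{2.3.1}$$

**(2.4) Theorem.** *Suppose that (2.3.1) holds and that $q(t)\ge\lambda\|t\|^2$ for all $t$. Let $\theta\ge1$ and $\alpha\ge0$ satisfy $(1+\zeta_j)\|a_j\|_1\le\theta$ and $\sigma_j^2\ge\alpha$ for all $j$. If $\lambda\ge18\theta^2d^2\epsilon^{-2}$, then*
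$$|P\cap\mathbb Z^n|=e^{g(z)}\left(\frac{\kappa}{(2\pi)^{d/2}(\det BB^T)^{1/2}}+\Delta\right),$$
*where $|\kappa-1|\le\epsilon$ and $|\Delta|\le(1+4\alpha)^{-1/(2\pi^2\rho\theta^2)}$.*

### (2.5) Gaussian approximation for the number of 0-1 points

Let $z$ maximize $h(x)=-\sum_j\bigl(\xi_j\ln\xi_j+(1-\xi_j)\ln(1-\xi_j)\bigr)$ on $P$, and let $\sigma_j^2=\zeta_j-\zeta_j^2$.

**(2.6) Theorem.** *Suppose that (2.3.1) holds and that $q(t)\ge\lambda\|t\|^2$ for all $t$. Let $\theta\ge1$ and $\alpha\ge0$ satisfy $\|a_j\|_1\le\theta$ and $\sigma_j^2\ge\alpha$ for all $j$. If $\lambda\ge18\theta^2d^2\epsilon^{-2}$, then*
$$|P\cap\{0,1\}^n|=e^{h(z)}\left(\frac{\kappa}{(2\pi)^{d/2}(\det BB^T)^{1/2}}+\Delta\right),$$
*where $|\kappa-1|\le\epsilon$ and $|\Delta|\le\exp\{-2\alpha/(\pi^2\rho\theta^2)\}$.*

We prove Theorems 2.4 and 2.6 together in Section 6.

### (2.7) Comparison with the original statements

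All three theorems of [BH10] assume that
$$\lambda\ge\gamma\,\theta^2\epsilon^{-2}\left(d+\ln\frac1\epsilon\right)^2\ln\frac n\epsilon$$
for an unspecified absolute constant $\gamma$. Since $\ln(n/\epsilon)>1$, this implies our conditions once $\gamma=18$. For volumes it even allows $\epsilon/3$ in place of $\epsilon$, so the relative error may be measured against either $V$ or $\operatorname{vol}P$.

The counting theorems of [BH10] assume, respectively, that
$$\|a_j\|_1\le\theta\sqrt{\zeta_j/(1+\zeta_j)^3}\qquad\text{and}\qquad\|a_j\|_1\le\theta\sqrt{\zeta_j(1-\zeta_j)},$$
which imply our conditions on $\|a_j\|_1$. They bound $|\Delta|$ by
$$\left(1+\tfrac25\pi^2\alpha\right)^{-\lfloor1/(16\pi^2\rho\theta^2)\rfloor}\qquad\text{and}\qquad\exp\left\{-\frac{\alpha}{80\rho\theta^2}\right\}.$$
Our bounds are at most these, since $2\pi^2/5<4$ and $2/\pi^2>1/80$. Thus the three original theorems follow in full.

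## 3. Maximum entropy

This section reproves the reduction of [BH10]. Let $X=(x_1,\dots,x_n)$ have independent coordinates, where $x_j$ has the following density or mass function with $\zeta=\zeta_j$.

| Problem | Distribution | $p_j(\xi)$ |
|---|---|---|
| volume | exponential | $\zeta^{-1}e^{-\xi/\zeta}$ for $\xi\ge0$ |
| integer points | geometric | $\zeta^\xi(1+\zeta)^{-1-\xi}$ for $\xi=0,1,2,\dots$ |
| 0-1 points | Bernoulli | $\zeta^\xi(1-\zeta)^{1-\xi}$ for $\xi=0,1$ |

In each case $x_j$ has mean $\zeta_j$ and variance $\sigma_j^2$. Let $p(x)=\prod_jp_j(\xi_j)$, and let $S$ stand for $f$, $g$ or $h$, as appropriate.

**(3.1) Lemma.** *All inequalities defining $P$ are strict at $z$, so $X$ is well defined. Moreover, $p(x)=e^{-S(z)}$ at every $x\in P$ in the support of $X$.*

*Proof.* Write $S(x)=\sum_j\eta(\xi_j)$. The inward derivative of $\eta$ tends to $+\infty$ at each finite endpoint of its domain. If some inequality were tight at $z$, then moving slightly towards a point of $P$ where all are strict would increase $S$. So none is tight, and $\nabla S(z)$ is orthogonal to $\ker A$.

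In each row of the table, substitution gives $\ln p_j(\xi)=-\eta(\zeta_j)-\eta'(\zeta_j)(\xi-\zeta_j)$. Hence
$$\ln p(x)=-S(z)-\langle\nabla S(z),x-z\rangle,$$
and the last term vanishes for $x\in P$. ∎

### (3.2) The Fourier integrals

Since $Az=b$, the characteristic function of $AX-b$ is
$$F(t)=\prod_{j=1}^n\varphi_j(\langle a_j,t\rangle),\qquad\text{where}\quad\varphi_j(s)=\mathbf E\,e^{is(x_j-\zeta_j)}.$$

In the counting problems $AX-b$ is an integer vector. By Lemma 3.1, the number of points to be counted is
$$e^{S(z)}\,\mathbf{Pr}\{AX=b\}=\frac{e^{S(z)}}{(2\pi)^d}\int_\Pi F(t)\,dt,\qquad\text{where}\quad\Pi=[-\pi,\pi]^d.\tag{3.2.1}$$

In the volume problem, $AX$ has density $y\mapsto(\det AA^T)^{-1/2}\int_{Ax=y}p$. This function is continuous at $b$ by dominated convergence, because $p$ decays exponentially and is continuous at almost every point of the subspace $Ax=b$. By Lemma 3.1, its value at $b$ is $(\det AA^T)^{-1/2}e^{-f(z)}\operatorname{vol}P$. So if $F$ is integrable, Fourier inversion and (1.1.1) give
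$$\frac{\operatorname{vol}P}{V}=\int_{\mathbb R^d}F(t)\,dt\Big/\int_{\mathbb R^d}e^{-q(t)}\,dt.\tag{3.2.2}$$

## 4. The main estimate

**(4.1) Lemma.** *Let $I$ be an interval containing $0$. Suppose that for every $j$ there are a continuous function $r_j:I\to\mathbb C$ and a number $\omega_j>0$ such that, for $s\in I$,*
$$\frac{\varphi_j'(s)}{\varphi_j(s)}=-\sigma_j^2s\,r_j(s),\qquad\operatorname{Re}r_j(s)\ge\frac1{1+\omega_j^2s^2},\qquad|r_j(s)-1|\le\omega_j|s|.\tag{4.1.1}$$
*Let $\delta>0$ satisfy $d\sqrt\delta\le1/3$ and*
$$\omega_j^2\langle a_j,t\rangle^2\le2\delta q(t)\quad\text{for all }j\text{ and all }t\in\mathbb R^d.$$
*Let $D\subset\mathbb R^d$ be a measurable set on which all $\langle a_j,t\rangle$ lie in $I$. Then*
$$\int_D\bigl|F(t)-e^{-q(t)}\bigr|\,dt\ \le\ 2d\sqrt\delta\int_{\mathbb R^d}e^{-q(t)}\,dt.$$

*Proof.* The statement is invariant under invertible linear changes of the variable $t$, so we may assume that $q(t)=\|t\|^2/2$. Writing $s_j=\langle a_j,t\rangle$, we then have
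$$\sum_j\sigma_j^2s_j^2=\|t\|^2,\qquad\sum_j\sigma_j^2\|a_j\|^2=d,\qquad\omega_j\|a_j\|\le\sqrt\delta.$$

For $t\in D$, integrating the identity in (4.1.1) gives
$$F(t)=\exp\Bigl\{-\int_0^1u\sum_j\sigma_j^2s_j^2\,r_j(us_j)\,du\Bigr\}.$$
The first inequality in (4.1.1), with $\omega_j^2s_j^2\le\delta\|t\|^2$, yields
$$|F(t)|\le\exp\Bigl\{-\int_0^1\frac{u\|t\|^2\,du}{1+\delta u^2\|t\|^2}\Bigr\}=\bigl(1+\delta\|t\|^2\bigr)^{-1/(2\delta)}=:H(t).$$
The second yields
$$F(t)=e^{-q(t)+w(t)},\qquad\text{where}\quad|w(t)|\le\frac13\sum_j\sigma_j^2\omega_j|s_j|^3.$$

Every complex number $w$ satisfies
$$|e^w-1|\le\max\{|e^w|,1\}-1+|w|.$$
For $\operatorname{Re}w\le0$ this is the usual bound $|e^w-1|\le|w|$. For $\operatorname{Re}w>0$, apply the triangle inequality through the point $e^{i\operatorname{Im}w}$. Multiplying by $e^{-q}$ and using $e^{-q}\le H$, we obtain on $D$
$$|F-e^{-q}|\ \le\ (H-e^{-q})+\frac13e^{-q}\sum_j\sigma_j^2\omega_j|s_j|^3.\tag{4.1.2}$$
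Both terms on the right are non-negative on all of $\mathbb R^d$, and we integrate them over $\mathbb R^d$.

For the first term, substitute $t=v/\sqrt{1-\delta\|v\|^2}$, where $\delta\|v\|^2<1$. The Jacobian is $(1-\delta\|v\|^2)^{-(d+2)/2}$. Putting $\mu=1-(d+2)\delta>0$, we get
$$\int_{\mathbb R^d}H\,dt=\int_{\delta\|v\|^2<1}\bigl(1-\delta\|v\|^2\bigr)^{\mu/(2\delta)}dv\le\int_{\mathbb R^d}e^{-\mu\|v\|^2/2}\,dv=(2\pi)^{d/2}\mu^{-d/2}.$$
By Bernoulli's inequality, $\mu^d\ge1-3d^2\delta\ge1-d\sqrt\delta$, so $\mu^{-d/2}\le1+d\sqrt\delta$. Hence the first term contributes at most $(2\pi)^{d/2}d\sqrt\delta$.

For a standard Gaussian vector $t$ we have $\mathbf E|s_j|^3=\sqrt{8/\pi}\,\|a_j\|^3\le3\|a_j\|^3$. Hence the second term contributes at most
$$(2\pi)^{d/2}\sum_j\sigma_j^2\omega_j\|a_j\|^3\le(2\pi)^{d/2}d\sqrt\delta.\qquad∎$$

## 5. Proof of Theorem 2.2

Here $\varphi_j(s)=e^{-i\zeta_js}/(1-i\zeta_js)$. So (4.1.1) holds on $I=\mathbb R$ with
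$$r_j(s)=\frac1{1-i\zeta_js}\qquad\text{and}\qquad\omega_j=\zeta_j.$$
Since $\zeta_j^2\langle a_j,t\rangle^2\le\theta^2\|t\|^2\le\theta^2q(t)/\lambda$, we may take $\delta=\theta^2/(2\lambda)$. Then $d\sqrt\delta\le\epsilon/2\le1/4$. Lemma 4.1 with $D=\mathbb R^d$ shows that $F$ is integrable and that the ratio (3.2.2) differs from $1$ by at most $\epsilon$. ∎

## 6. Proof of Theorems 2.4 and 2.6

Upper signs refer to integer points and lower signs to 0-1 points. We have $\sigma_j^2=\zeta_j\pm\zeta_j^2$ and
$$\varphi_j(s)=e^{-i\zeta_js}\bigl(1\mp\zeta_j(e^{is}-1)\bigr)^{\mp1}.$$
Let $D=[-1/\theta,1/\theta]^d\subset\Pi$, and define
$$\kappa=\int_DF\,dt\Big/\int_{\mathbb R^d}e^{-q}\,dt,\qquad\Delta=\frac1{(2\pi)^d}\int_{\Pi\setminus D}F\,dt.$$
Both are real, since $F(-t)=\overline{F(t)}$. The formulas in the two theorems hold by (3.2.1) and (1.1.1). It remains to bound $\kappa$ and $\Delta$.

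### (6.1) The factor $\kappa$

On $D$, all $\langle a_j,t\rangle$ lie in $I=[-1,1]$. Put
$$c(s)=\frac s2\cot\frac s2,\qquad\beta_j=\frac12\pm\zeta_j,\qquad\omega_j=1+2|\beta_j|,$$
with $c(0)=1$. Differentiating and using $1/(e^{is}-1)=-\frac12-\frac i2\cot\frac s2$, we find
$$\frac{\varphi_j'(s)}{\varphi_j(s)}=\frac{i\sigma_j^2(e^{is}-1)}{1\mp\zeta_j(e^{is}-1)}=-\sigma_j^2s\,r_j(s),\qquad\text{where}\quad r_j(s)=\frac1{c(s)-i\beta_js}.$$
On $I$ we have $1\ge c(s)\ge\cos(s/2)\ge1-|s|/2\ge1/2$. Therefore
$$\operatorname{Re}r_j(s)=\frac1{c+\beta_j^2s^2/c}\ge\frac1{1+\omega_j^2s^2},\qquad|r_j(s)-1|\le\frac{1-c+|\beta_js|}{c}\le\omega_j|s|,$$
which is (4.1.1).

For integer points $\omega_j=2(1+\zeta_j)$, and for 0-1 points $\omega_j\le2$. In both cases $\omega_j\|a_j\|\le2\theta$. So Lemma 4.1 applies with $\delta=2\theta^2/\lambda$, for which $d\sqrt\delta\le\epsilon/3$.

Under the Gaussian density proportional to $e^{-q}$ we have $\mathbf E\|t\|^2\le d/(2\lambda)$. By Markov's inequality, the complement of $D$ has probability at most $\theta^2d/(2\lambda)\le\epsilon/3$. Hence $|\kappa-1|\le2\epsilon/3+\epsilon/3=\epsilon$.

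### (6.2) The term $\Delta$

We use the congruence argument of [BH10, Lemma 7.2]. Let $t\in\Pi\setminus D$, so that $1/\theta<|\tau_k|\le\pi$ for some $k$. Choose $v=(v_1,\dots,v_n)\in[-\pi,\pi]^n$ with $v_j\equiv\langle a_j,t\rangle\pmod{2\pi}$. For $y\in Y_k$,
$$\langle y,v\rangle\equiv\langle Ay,t\rangle=\tau_k\pmod{2\pi},$$
so $|\langle y,v\rangle|\ge|\tau_k|>1/\theta$. Now (2.3.1) gives $\rho\|v\|^2\ge\theta^{-2}$. Thus the numbers $b_j=\sin^2(v_j/2)\in[0,1]$ satisfy
$$\sum_jb_j\ge\frac{\|v\|^2}{\pi^2}\ge M:=\frac1{\pi^2\rho\theta^2}.$$
From the formula for $\varphi_j$,
$$|F(t)|=\prod_j\bigl(1\pm4\sigma_j^2b_j\bigr)^{\mp1/2}.$$
For integer points, $1+4\sigma_j^2b_j\ge1+4\alpha b_j\ge(1+4\alpha)^{b_j}$, so $|F(t)|\le(1+4\alpha)^{-M/2}$. For 0-1 points, $1-4\sigma_j^2b_j\le e^{-4\alpha b_j}$, so $|F(t)|\le e^{-2\alpha M}$. Since $\Pi$ has volume $(2\pi)^d$, the same bounds hold for $|\Delta|$. ∎

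## 7. A complement: the optimal error for volumes

The proofs of the main results are complete. This section is not needed for them. It shows that two standard tools reduce the error $d\sqrt\delta$ to $d\delta$ in the volume problem.

The first tool is the Gaussian Poincaré inequality [BGL14, Section 4.1]: a smooth Lipschitz function $\Phi$ of a standard Gaussian vector satisfies $\mathbf{var}\,\Phi\le\mathbf E\|\nabla\Phi\|^2$. An inequality of this type is applied to the phase of a characteristic function in [Ka25].

The second is the change of variables in Barthe's proof [Bar98] of Ball's form [Bal89] of the Brascamp–Lieb inequality, which we carry out with an explicit map. The idea of applying the Brascamp–Lieb inequality to $\int|F|$ is from [BR21].

**(7.1) Theorem.** *In the setting of Section 2.1, suppose that $\zeta_j^2\langle a_j,t\rangle^2\le2\delta q(t)$ for all $j$ and $t$, and that $d\delta\le1/4$. Then*
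$$\left|\frac{\operatorname{vol}P}{V}-1\right|\le4d\delta.$$
*In particular, Theorem 2.2 holds as soon as $\lambda\ge2\theta^2d/\epsilon$.*

*Proof.* Assume again that $q(t)=\|t\|^2/2$, and put $u_j=\zeta_ja_j$ and $s_j=\langle u_j,t\rangle$. Then $\sum_ju_ju_j^T$ is the identity matrix, so $\|\sum_jy_ju_j\|^2\le\sum_jy_j^2$ for all real $y_j$. Also $\|u_j\|^2\le\delta$ and $\sum_j\|u_j\|^2=d$. We have $F=|F|e^{-i\Phi}$, where
$$|F|=\prod_j(1+s_j^2)^{-1/2}\ge e^{-q}\qquad\text{and}\qquad\Phi=\sum_j(s_j-\arctan s_j).$$
Hence
$$|\operatorname{Re}F-e^{-q}|\le\bigl(|F|-e^{-q}\bigr)+\tfrac12\Phi^2e^{-q}.\tag{7.1.1}$$

Since $\Phi$ is odd and $\nabla\Phi=\sum_ju_js_j^2/(1+s_j^2)$, the Poincaré inequality gives
$$\mathbf E\,\Phi^2\le\sum_j\mathbf E\,s_j^4=3\sum_j\|u_j\|^4\le3d\delta.$$

Next, let $c=\sqrt{1-2\delta}$ and $T(t)=c\sum_ju_j\arctan s_j$. The derivative $T'=c\sum_j(1+s_j^2)^{-1}u_ju_j^T$ is positive definite, so $T$ is injective. By the inequality of arithmetic and geometric means, the eigenvalue of $T'$ at a unit eigenvector $v$ is at least $c\prod_j(1+s_j^2)^{-\langle u_j,v\rangle^2}$. Multiplying over an orthonormal eigenbasis,
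$$\det T'\ge c^d\prod_j(1+s_j^2)^{-\|u_j\|^2}\ge c^d|F|^{2\delta}.$$
Comparing derivatives shows that $\arctan^2s\le\ln(1+s^2)$, so $e^{-\|T\|^2/2}\ge|F|^{c^2}$. Therefore
$$(2\pi)^{d/2}\ge\int e^{-\|T\|^2/2}\det T'\,dt\ge c^d\int|F|\,dt.$$
Finally, $c^{-d}\le(1-2d\delta)^{-1/2}\le1+2d\delta$. Integrating (7.1.1) and using (3.2.2), we bound the error by $2d\delta+\frac32d\delta$. ∎

### (7.2) Examples

Let $P$ be the product of $d$ copies of the simplex $\{\xi_1+\dots+\xi_N=N,\ \xi_j\ge0\}$, where $N\ge2$. Then $\delta=1/N$, and Stirling's formula gives
$$\frac{\operatorname{vol}P}{V}=\left(\frac{\sqrt{2\pi N}\,N^Ne^{-N}}{N!}\right)^d\le e^{-d/(12N+1)}.$$
So the order $d\delta$ cannot be improved.

Now let $P$ be the polytope of non-negative $k_1\times\dots\times k_\nu$ arrays with prescribed positive sums along coordinate hyperplanes. Here $n=k_1\cdots k_\nu$ and $d=k_1+\dots+k_\nu-\nu+1$. The row space of $A$ is invariant under a transitive group of coordinate permutations. So the orthogonal projection onto it has all diagonal entries equal to $d/n$, which gives $\langle a_j,t\rangle^2\le(d/n)\sum_l\langle a_l,t\rangle^2$.

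If the coordinates of $z$ are within a factor $R$ of one another, we may therefore take $\delta=R^2d/n$. The relative error is then at most $4R^2d^2/n$, whenever this number is at most $1$. For fixed $R$ and $\nu\ge3$, it tends to $0$ as the $k_i$ grow proportionately. The Gaussian formula for these volumes is proved in [BH10] for $\nu\ge5$ and suggested there for $\nu\ge3$. The case $\nu=3$ is listed as an open question in [BP14].

## References

[Bal89] K. Ball, *Volumes of sections of cubes and related problems*, Geometric Aspects of Functional Analysis (1987–88), Lecture Notes in Math. 1376, Springer, 1989, 251–260.

[Bar98] F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. **134** (1998), 335–361.

[BGL14] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BH10] A. Barvinok and J.A. Hartigan, *Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes*, Adv. in Appl. Math. **45** (2010), 252–289; arXiv:0903.5223.

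[BP14] D. Benson-Putnins, *Counting integer points in multi-index transportation polytopes*, Online J. Anal. Comb. (2014); arXiv:1402.4715.

[BR21] A. Barvinok and M. Rudelson, *A quick estimate for the volume of a polyhedron*, arXiv:2112.06322 (2021).

[Ja57] E.T. Jaynes, *Information theory and statistical mechanics*, Phys. Rev. (2) **106** (1957), 620–630.

[Ka25] Alexander Katsevich, *Saddlepoint approximation and central limit theorem for densities in high dimensions*, arXiv:2510.21545 (2025).
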